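\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\CO}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Identities of the sum of an abelian Lie algebra and a Lie PI-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B01, 17B65, 17B70, 16R10, 05A15}
\keywords{Lie PI-algebras; sums of subalgebras; codimension growth;
complexity functions; rooted trees; Cartan prolongation}

\begin{abstract}
M.~K\k{e}pczyk proved that an associative ring which is a sum of two PI-subrings is a PI-ring.
We settle the same problem for Lie algebras when one summand is abelian and the other is an arbitrary PI-algebra.
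There is no restriction on the field or on the dimension, and it is enough that the sum have finite codimension.
As a consequence, the Cartan prolongation of a linear Lie PI-algebra is a PI-algebra.
We also bound the codimension growth of such sums, modulo the largest ideal inside the PI-summand,
by functions of Petrogradsky's scale, and show that arbitrarily high levels of the scale occur.
The proofs extend Lie indecomposable words and their exponential generating functions to rooted trees.
\end{abstract}

\maketitle

A classical theme in algebra is to recover properties of a group or a ring from two subobjects that together fill it.
Its model is It\^o's theorem that a product of two abelian groups is metabelian~\cite{Ito}.
For associative rings, the existence of a polynomial identity passes from two summands to their sum.
The proof of this fact uses radicals and the structure of prime rings, and it does not carry over to Lie algebras.
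In this paper we approach the Lie problem by counting multilinear monomials.

Throughout, $K$ is an arbitrary field, and algebras may be infinite-dimensional.
Commutators are left-normed, and $U(L)$ is the universal enveloping algebra of $L$.
A sum of subalgebras means their sum as vector spaces; it need not be direct.
A Lie algebra is a \emph{PI-algebra} if it satisfies a nontrivial identity.
An identity of degree $m$ implies a nontrivial multilinear one of degree $m$, see~\cite{Ba}.
We write $\ln^{(d)}$ and $\exp^{(d)}$ for the $d$-fold iterates of $\ln$ and $\exp$.

\section{Introduction: Sums of PI-algebras and codimension growth}

\subsection{Sums of associative PI-algebras}
O.~Kegel showed that a sum of two nilpotent subrings is nilpotent~\cite{Kegel}.
Yu.~Bahturin and A.~Giambruno proved that a sum of two commutative subalgebras
satisfies the identity $[X_1,X_2][X_3,X_4]\equiv0$~\cite{BG}.
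K.~Beidar and A.~Mikhalev asked whether every sum of two PI-subrings is PI~\cite{BM}.
The answer is positive.

\begin{Th}[K\k{e}pczyk \cite{Kep}]
An associative ring which is a sum of two PI-subrings is a PI-ring.
\end{Th}

The analogue for graded identities fails, both for associative and for Lie algebras~\cite{FK}.

\subsection{Sums of Lie algebras}
The corresponding problem for Lie algebras is as follows.
\begin{quote}
\emph{Let a Lie algebra $L$ be the sum of two PI-subalgebras $A$ and $B$. Is $L$ a PI-algebra?}
\end{quote}
It\^o's computation shows that $L$ is metabelian if $A$ and $B$ are abelian.
A finite-dimensional sum of two nilpotent subalgebras is solvable in characteristic different from $2$
(M.~Goto~\cite{Goto}, V.~Panyukov~\cite{Pan}; see also P.~Zusmanovich~\cite{Zus}),
but not always in characteristic $2$~\cite{P88}.
In arbitrary dimension, the results closest to ours are due to A.~Petravchuk.
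A Lie algebra is called \emph{almost abelian} (\emph{almost solvable})
if it has an abelian (solvable) ideal of finite codimension.

\begin{Th}[Petravchuk]\label{TPet}
Let $L=A+B$ be a sum of two subalgebras.
\begin{enumerate}
\item If $\operatorname{char}K\ne2$, $A$ is nilpotent of class $2$ and $B$ is abelian,
then $L$ is solvable of length at most $10$ {\rm(}see \cite[Section 7]{Burde}{\rm)}.
\item If $[A,A]$ and $[B,B]$ are finite-dimensional, then $L$ is almost solvable~\cite{P95}.
\item If $A$ is finite-dimensional over its centre and $B$ is almost abelian, then $L$ is almost solvable~\cite{P99}.
\end{enumerate}
\end{Th}

In these results both summands are close to abelian.
We know of no earlier answer for an abelian $B$ and a general PI-algebra $A$, or even a general solvable $A$.

A related theorem of Yu.~Bahturin and M.~Zaicev does allow an arbitrary identity:
a Lie algebra graded by a finite group is PI if its identity component is PI~\cite{BZ}.
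There the other components are modules over the given subalgebra.
In a sum $A+B$, the subalgebra $A$ need not have an invariant complement.

\subsection{Codimension growth of Lie PI-algebras}
The multilinear Lie polynomials in $x_1,\dots,x_n$ form a space of dimension $(n-1)!$.
Let $c_n(L)$ be the dimension of its quotient by the identities of $L$.
Thus $L$ is PI if and only if $c_n(L)<(n-1)!$ for some $n$.
The \emph{complexity function} of $L$ is
$$\CO(L,z)=\sum_{n\ge1}\frac{c_n(L)}{n!}z^n .$$
It is entire for every Lie PI-algebra, see Yu.~Razmyslov~\cite{Raz}.
V.~Petrogradsky measured its growth by iterated exponentials.
This gives a scale for $c_n(L)$, in which solvable algebras occupy the following positions.

\begin{Th}[Petrogradsky \cite{Pe97}; see {\cite[Theorem 1.4]{Pe21}}]\label{Tsolv}
Let $F$ be the free solvable Lie algebra of length $q\ge3$ and countable rank. Then
$$c_n(F)=\frac{n!}{(\ln^{(q-2)}n)^n}(1+o(1))^n,\qquad n\to\infty .$$
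\end{Th}

\subsection{The linear isotropy algebra}
A subalgebra $A\subset L$ acts on $L/A$ by $\rho(a)(x+A)=[a,x]+A$.
The Lie algebra $\rho(A)\subset\End(L/A)$ is the \emph{linear isotropy algebra} of the pair $(L,A)$.
The \emph{core} of $A$ is the largest ideal of $L$ contained in $A$.

The values of a multilinear Lie polynomial $h$ on $L$ span an ideal.
Hence $h$ is an identity of $L$ modulo the core of $A$ if and only if all its values lie in $A$.

\section{Main results: Sums with an abelian summand}

Our first main result solves the problem when one summand is abelian, in a somewhat stronger form.

\begin{Th}\label{Tmain}
Let $L$ be a Lie algebra over an arbitrary field.
Let $A$ be a subalgebra satisfying a nontrivial identity of degree $m$, and let $B$ be an abelian subalgebra.
If $k=\dim L/(A+B)$ is finite, then $L$ satisfies a nontrivial identity
whose degree is bounded in terms of $m$ and $k$ only.

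In particular, the sum of a PI-subalgebra and an almost abelian subalgebra is a PI-algebra.
\end{Th}

For $k=0$ we have an explicit estimate, which depends only on the linear isotropy algebra.
Define entire functions by $e_1(z)=1$, $\tau_1(z)=z$ and, for $m\ge2$,
\begin{equation}\label{tau}
\begin{split}
e_m(z)&=\exp\big(z\,e_{m-1}(z)\big),\\
y_m(z)&=z\exp\tau_{m-1}(z),\qquad \tau_m(z)=y_m(z)\,e_m\big(y_m(z)\big).
\end{split}
\end{equation}
Their Taylor coefficients are nonnegative.
The sign $\preceq$ denotes coefficientwise inequality of power series.

\begin{Th}\label{Tbound}
Let $L=A+B$, where $A$ and $B$ are subalgebras and $B$ is abelian, and let $I$ be the core of $A$.
Suppose that $\rho(A)$ satisfies a nontrivial identity of degree $m\ge2$. Then
\begin{enumerate}
\item $\CO(L/I,z)\preceq\tau_m(z)$;
\item with $d=m(m+1)/2-2$, we have
$$c_n(L/I)\le\frac{n!}{(\ln^{(d)}n)^n}(1+o(1))^n,\qquad n\to\infty .$$
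\end{enumerate}
\end{Th}

A graded Lie algebra $L=\bigoplus_{i\ge-1}L_i$ is \emph{transitive}
if $[x,L_{-1}]\ne0$ for all nonzero $x\in L_i$, $i\ge0$.
The basic example is the Cartan prolongation of a linear Lie algebra $L_0\subset\End(L_{-1})$.

\begin{Corr}\label{Cprol}
A transitive graded Lie algebra $L=\bigoplus_{i\ge-1}L_i$ is PI if and only if $L_0$ is PI.
The components may be infinite-dimensional.
\end{Corr}

The number of logarithms in Theorem~\ref{Tbound} has to grow with $m$.

\begin{Th}\label{Tlower}
For every field and every $m\ge3$ there are $L$, $A$, $B$ as in Theorem~\ref{Tbound} such that
$$c_n(L/I)\ge\frac{n!}{(\ln^{(m-2)}n)^n}(1+o(1))^n,\qquad n\to\infty .$$
\end{Th}

Our starting point is the method of~\cite[Section 4]{Pe21}, which goes back to~\cite{Raz,Pe97}.
An identity of degree $m$ reduces multilinear words to $m$-Lie indecomposable ones,
and the generating function of these is entire.
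Such words are also a tool in~\cite{BZ}.
In those works the identity is applied inside words in the original variables.

Here the identity holds only on $A$, so we proceed differently.
We expand a Lie monomial modulo $A$ as a sum over rooted trees.
This is Cayley's expansion of brackets of vector fields, see~\cite{CL}.
Since $B$ is abelian, \emph{every} downward path of a tree is a product of operators from $\rho(A)$.
The new step is to make all these paths indecomposable at the same time.
Then $m$ drops by one whenever we enter a side branch,
and the generating function of the remaining trees is again entire.

\begin{Remark}
We do not solve the problem for two arbitrary PI-summands.
For a general $B$, the operators along a path need not lie in $\rho(A)$.
\end{Remark}

\begin{Remark}
One cannot replace ``PI'' by ``solvable'' in Theorem~\ref{Tmain},
because $\mathfrak{sl}_2(\mathbb C)$ is the sum of a Borel subalgebra and a line.
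The theorem also has no analogue for abstract groups.
Indeed, $\mathrm{SL}_2(\mathbb R)$ is the product of the abelian group $\mathrm{SO}_2(\mathbb R)$
and the metabelian group of triangular matrices, and it satisfies no law.
We claim no novelty for the case $B=0$ of the theorem.
\end{Remark}

\section{Lie indecomposable words and trees}

In this section we recall two facts on words and prove two lemmas on trees.

\subsection{Words}
We consider words without repeated letters in a linearly ordered alphabet.
Words in the same letters are compared lexicographically from the left.
A nonempty word is \emph{regular} if its first letter is its greatest one.
A word is \emph{$m$-Lie decomposable} if it has the form
\begin{equation}\label{dec}
w=a\,w_mw_{m-1}\cdots w_1\,b,
\end{equation}
where the $w_i$ are regular and their first letters decrease from left to right.
Otherwise it is \emph{$m$-Lie indecomposable}.
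Let $a_m(n)$ be the number of $m$-Lie indecomposable words on $n$ given letters.

\begin{Lemma}[{\cite[Lemma 4.4]{Pe21}}]\label{Lwords}
We have $\sum_{n\ge0}a_m(n)z^n/n!\preceq e_m(z)$ for all $m\ge1$.
\end{Lemma}

The next lemma is the rewriting step of~\cite[Theorem 4.5]{Pe21}, stated for operators.

\begin{Lemma}\label{Lrewrite}
Let a Lie algebra $\g\subset\End V$ satisfy a nontrivial multilinear identity $f$ of degree $m$.
Let $w$ be an $m$-Lie decomposable word.
Then there are scalars $\lambda_{w'}$, indexed by the words $w'<w$ in the same letters, such that
$$w=\sum_{w'<w}\lambda_{w'}w'$$
holds in $\End V$ for every substitution of elements of $\g$ for the letters.
\end{Lemma}

\begin{proof}
Regard $f$ as an associative polynomial.
After renaming the variables and scaling, we may assume that $X_m\cdots X_1$ has coefficient $1$ in $f$.
Write $w$ as in~\eqref{dec}, and let $[w_i]$ be the left-normed commutator of the letters of $w_i$.
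Its expansion consists of $w_i$ and of words that start with a smaller letter.
Any nontrivial permutation of the blocks $w_m,\dots,w_1$ also gives a smaller word.
So $a\,f([w_1],\dots,[w_m])\,b$ equals $w$ plus a combination of smaller words.
It vanishes under the substitution, since each $[w_i]$ takes its value in $\g$.
\end{proof}

\subsection{Indecomposable trees}
We consider finite rooted trees whose vertices are labelled by distinct variables from $x_1<x_2<\cdots$.
The children of a vertex are not ordered.
Denote by $T_v$ the subtree formed by a vertex $v$ and its descendants.

A \emph{path} is a sequence $v_1,\dots,v_{r+1}$ in which each vertex is a child of the preceding one.
Its \emph{letters} are the disjoint trees
$$G_i=T_{v_i}\setminus T_{v_{i+1}},\qquad i=1,\dots,r .$$
Thus $G_i$ consists of $v_i$ and its side branches.
We order the letters by their greatest variables, and call $G_1\cdots G_r$ the \emph{word of the path}.
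A tree is \emph{$m$-indecomposable} if the words of all its paths are $m$-Lie indecomposable.
Let $t_m(n)$ be the number of such trees labelled by $x_1,\dots,x_n$.

\begin{Lemma}\label{Ltrees}
We have $\sum_{n\ge1}t_m(n)z^n/n!\preceq\tau_m(z)$ for all $m\ge1$.
\end{Lemma}

\begin{proof}
Every nonempty word is $1$-Lie decomposable.
So a $1$-indecomposable tree is a single vertex, and the case $m=1$ follows.

Let $m\ge2$ and let $T$ be $m$-indecomposable.
Call the path $v_1,\dots,v_{r+1}$ from the root to the vertex with the greatest variable the \emph{spine}.
Let $T'=T_v$, where $v$ is not on the spine and is a child of some $v_i$.
We claim that $T'$ is $(m-1)$-indecomposable.

Otherwise some path in $T'$ has an $(m-1)$-Lie decomposable word.
Extending this path upwards, we may assume that it starts at $v$.
Let $a\,w_{m-1}\cdots w_1\,b$ be its word.
Now extend it by one more step, to $v_i$.
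The new first letter $G=T_{v_i}\setminus T'$ contains the greatest variable of $T$.
Hence $Ga$ is regular, and $(Ga)\,w_{m-1}\cdots w_1\,b$ is $m$-Lie decomposable.
This contradiction proves the claim.

Delete the edges of the spine.
Each of the resulting $r+1$ pieces is a root with a set of $(m-1)$-indecomposable branches.
By induction, the exponential generating function of such pieces is bounded by $z\exp\tau_{m-1}(z)=y_m(z)$.
Given the last piece and the set of the other $r$ pieces, there are at most $a_m(r)$ ways to order the latter.
By Lemma~\ref{Lwords}, the required series is bounded by
$$y_m(z)\sum_{r\ge0}\frac{a_m(r)}{r!}y_m(z)^r\preceq y_m(z)\,e_m\big(y_m(z)\big)=\tau_m(z). \qedhere$$
\end{proof}

\subsection{Rearranging a path}
Rewriting one path changes the words of other paths.
To control this, we introduce a single quantity that increases at every step.
In this subsection some vertices may be unlabelled, but the vertices of the path under consideration are labelled.

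The \emph{mass} $\mu(S)$ of a set of vertices $S$ is the sum of $2^i$ over the variables $x_i$ occurring in $S$.
Of two letters of a path, the greater one has the greater mass.
Define the \emph{weight} of a tree by
$$\omega(T)=\sum_{v}2^{\mu(T_v)} .$$
Let $w=G_1\cdots G_r$ be the word of a path, and let $w'$ be a permutation of $w$.
Cut the edges of the path and join the roots of the $G_i$ again, in the order given by $w'$.
The first root takes the place of $v_1$, and $v_{r+1}$ becomes a child of the last root.
Denote the new tree by $T(w')$.

\begin{Lemma}\label{Lweight}
If $w'<w$, then $\omega(T(w'))>\omega(T)$.
\end{Lemma}

\begin{proof}
Let $i$ be the first position where $w$ and $w'$ differ.
The summands of $\omega$ do not change for vertices off the path, nor for the first $i$ positions on the path.
Put $M=\mu(T_{v_{i+1}})$.
The masses of $T_{v_{i+1}},\dots,T_{v_{r+1}}$ are distinct and at most $M$.
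So these vertices contribute less than $2^{M+1}$ to $\omega(T)$.
The $i$th letter of $w'$ has smaller mass than $G_i$.
Hence in $T(w')$ the subtree at position $i+1$ has mass at least $M+1$,
and this one vertex contributes at least $2^{M+1}$.
\end{proof}

\section{Upper bounds for the sum of two subalgebras}\label{Ssum}

The aim of this section is to prove Theorem~\ref{Tbound} and Corollary~\ref{Cprol}.
Replacing $B$ by a complement of $A\cap B$ in $B$, we assume that $L=A\oplus B$ as a vector space.
Let $\alpha:L\to A$ and $\pi:L\to B$ be the projections, and identify $L/A$ with $B$.
Since $A$ is a subalgebra and $B$ is abelian, for $x,y\in L$ and $b\in B$ we have
\begin{align}
\pi[x,b]&=\rho(\alpha x)\,b,\label{rho}\\
\pi[x,y]&=\pi[x,\pi y]-\pi[y,\pi x].\label{bracket}
\end{align}

\subsection{Expansion over trees}
To a tree $T$ labelled by $x_1,\dots,x_n$ we attach a multilinear function $\overline T:L^n\to B$.
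If the root has label $x$ and branches $T_1,\dots,T_r$, where $r\ge0$, we put
$$\overline T=\pi[x,\overline T_1,\dots,\overline T_r].$$
The order of the branches does not matter, because $B$ is abelian.

\begin{Lemma}\label{Lexpand}
For every multilinear Lie polynomial $h(x_1,\dots,x_n)$,
the function $\pi h$ is a linear combination of the functions $\overline T$.
\end{Lemma}

\begin{proof}
This is clear for $n=1$.
A monomial of degree $n>1$ arises from a monomial of degree $n-1$ by substituting a commutator $[x,y]$ for one variable.
So it is enough to make this substitution at one vertex of a tree.
Let $b_1,\dots,b_r$ be the functions of the branches at that vertex.
For $S\subset\{1,\dots,r\}$, write $b_S$ for the corresponding subsequence and $S'$ for the complement.
The Leibniz rule and~\eqref{bracket} give
$$\pi[[x,y],b_1,\dots,b_r]
=\sum_S\Big(\pi\big[x,b_S,\pi[y,b_{S'}]\big]-\pi\big[y,b_{S'},\pi[x,b_S]\big]\Big).$$
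Each summand is the function of a tree.
\end{proof}

\begin{Lemma}\label{Lreduce}
Let $\rho(A)$ satisfy a nontrivial multilinear identity of degree $m$.
Then every function $\overline T$ is a linear combination of the functions of $m$-indecomposable trees with the same labels.
\end{Lemma}

\begin{proof}
Suppose that a path $v_1,\dots,v_{r+1}$ has an $m$-Lie decomposable word $w=G_1\cdots G_r$.
Let $g_i$ be the left-normed commutator of the label of $v_i$ with the functions of its side branches.
It is an $L$-valued function that depends only on the letter $G_i$.
At each $v_i$, list the branch $T_{v_{i+1}}$ last. Then~\eqref{rho} yields
$$\overline{T_{v_1}}=\rho(\alpha g_1)\cdots\rho(\alpha g_r)\,\overline{T_{v_{r+1}}} .$$
The same formula holds for every rearrangement of the letters.
The function $\overline T$ depends linearly on $\overline{T_{v_1}}$.
So Lemma~\ref{Lrewrite} gives
$$\overline T=\sum_{w'<w}\lambda_{w'}\overline{T(w')} .$$
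By Lemma~\ref{Lweight}, all trees on the right have greater weight than $T$.
There are finitely many trees with the given labels, so descending induction on the weight finishes the proof.
\end{proof}

\subsection{Complexity functions and codimension growth}
\begin{proof}[Proof of Theorem~\ref{Tbound}]
A multilinear polynomial $h$ is an identity of $L/I$ if and only if $\pi h=0$.
By Lemmas~\ref{Lexpand} and~\ref{Lreduce}, $c_n(L/I)\le t_m(n)$.
Now Lemma~\ref{Ltrees} gives the first claim.

Let $r\to+\infty$. From~\eqref{tau} we get $\ln^{(m-1)}e_m(r)\sim r$, and therefore
$$\ln^{(m-1)}\tau_m(r)\sim y_m(r),\qquad \ln^{(m)}\tau_m(r)\sim\tau_{m-1}(r).$$
Since $m+(m-1)+\dots+2=d+1$, it follows that $\ln^{(d+1)}\tau_m(r)\sim r$.
Fix $0<\delta<1$ and take $r=(1-\delta)\ln^{(d)}n$. For large $n$,
$$\ln\tau_m(r)\le\exp^{(d)}\big((1-\delta^2)\ln^{(d)}n\big)=o(n).$$
Hence
$$\frac{c_n(L/I)}{n!}\le\frac{\tau_m(r)}{r^n}\le\Big(\frac{1+o(1)}{(1-\delta)\ln^{(d)}n}\Big)^n .$$
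As $\delta$ is arbitrary, the second claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cprol}]
Only the ``if'' part needs a proof.
Take $A=\bigoplus_{i\ge0}L_i$ and $B=L_{-1}$.
Then $B$ is abelian and $\rho(A)$ is a homomorphic image of $L_0$.
Let $0\ne x\in A$ have its lowest component in degree $i$.
By transitivity, some commutator of $x$ with $i+1$ elements of $L_{-1}$ lies outside $A$.
So the core of $A$ is zero.
By Theorem~\ref{Tbound}, $c_n(L)<(n-1)!$ for large $n$.
\end{proof}

\section{Sums of finite codimension}

We now prove Theorem~\ref{Tmain}.
We may assume that $m\ge2$, that the identity $f$ of $A$ is multilinear, and that $L=A\oplus B\oplus C$.
Here $C$ is a subspace with a basis $c_1,\dots,c_k$, whose elements we call \emph{constants}. Write
$$x=\alpha x+\pi x+\sum_{i=1}^k\varepsilon_i(x)c_i,\qquad \alpha x\in A,\quad \pi x\in B,\quad \varepsilon_i(x)\in K .$$
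A constant inside a tree obstructs the rewriting of paths.
However, each constant comes with a scalar factor, and scalar factors commute.
This will save a factor $s!$ for $s$ constants, which is enough.

Put $x^*=x-\alpha x$, and let $\equiv$ denote congruence modulo $A$. For $x,y\in L$ we have
\begin{align}
[x^*,y^*]&=\sum_i\varepsilon_i(x)[c_i,\pi y]-\sum_j\varepsilon_j(y)[c_j,\pi x]
+\sum_{i,j}\varepsilon_i(x)\varepsilon_j(y)[c_i,c_j],\label{f1}\\
[\alpha x,y]&\equiv[x,\pi y]+\sum_j\varepsilon_j(y)[x,c_j]-[x^*,y^*],\label{f2}\\
[x,y]&\equiv[\alpha x,y]-[\alpha y,x]+[x^*,y^*].\label{f3}
\end{align}
The first formula uses $[B,B]=0$, and the other two use $[A,A]\subset A$.

\subsection{Expressions and terms}
We define an \emph{expression} recursively as a formal commutator
$$E=[y,z_1,\dots,z_r],\qquad r\ge0 .$$
Its \emph{head} $y$ is a variable or a constant.
Each \emph{argument} $z_i$ is a constant or has the form $\pi E_i$ for an expression $E_i$.
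Thus an expression is a rooted tree whose vertices are its subexpressions.
A vertex is labelled by its head if the head is a variable, and is unlabelled otherwise.

A \emph{term} of degree $n$ is a product
\begin{equation}\label{term}
\varepsilon_{j_1}(E_1)\cdots\varepsilon_{j_s}(E_s)\,E_0,\qquad s\ge0,
\end{equation}
in which each of $x_1,\dots,x_n$ occurs exactly once, and constants occur at most $s$ times in total.
It defines a multilinear function $L^n\to L/A$.

A scalar factor without variables is an element of $K$ and contains at least one constant.
So it can be moved into the coefficient, and what remains is still a term.
We always do this. Then $s\le n$, and there are finitely many terms of degree $n$.

We shall use two observations.
First, the value of a term depends on the value of any subexpression linearly, and only modulo $A$.
Second, let $x$ and $y$ be expressions, and expand the right-hand side of~\eqref{f2} or~\eqref{f3} using~\eqref{f1} and~\eqref{f2}.
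Then every summand is an expression multiplied by scalar factors,
and it has exactly as many new constants as new scalar factors.

\begin{Lemma}\label{Lexpand2}
Modulo $A$, every multilinear Lie polynomial of degree $n$ is a linear combination of terms of degree $n$.
\end{Lemma}

\begin{proof}
As in Lemma~\ref{Lexpand}, we substitute $[x,y]$ for the head of a subexpression. By the Leibniz rule,
$$[[x,y],z_1,\dots,z_r]=\sum_S\big[[x,z_S],[y,z_{S'}]\big].$$
Apply~\eqref{f3} to each summand and use the two observations.
\end{proof}

Call a vertex \emph{plain} if its head is a variable and each of its arguments contains a variable.
The arguments of a plain vertex lie in $B$, so their order does not matter.
Call an expression or a term \emph{reduced} if every path consisting of plain vertices has an $m$-Lie indecomposable word.

\begin{Lemma}\label{Lreduce2}
Every term is, as a function, a linear combination of reduced terms of the same degree.
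\end{Lemma}

\begin{proof}
For a term~\eqref{term}, let $p$ be the number of those $E_0,\dots,E_s$ that contain a variable.
Let $\omega$ be the sum of the weights of their trees.
We use descending induction on the pair $(p,\omega)$, ordered lexicographically.

Suppose that a path $v_1,\dots,v_{r+1}$ of plain vertices has an $m$-Lie decomposable word $w=G_1\cdots G_r$.
Each letter $G_i$ is an expression: it is obtained from the subexpression at $v_i$
by deleting the argument that leads to $v_{i+1}$.
Let $E(w)$ and $E'$ be the subexpressions at $v_1$ and $v_{r+1}$. As functions,
$$E(w)=[G_1,\pi[G_2,\dots,\pi[G_r,\pi E']\dots]] .$$
In every summand of~\eqref{f2} other than $[x,\pi y]$, the elements $x$ and $y$ occur in different factors.
Applying~\eqref{f2} successively to $G_r,\dots,G_1$, we obtain in $L/A$
$$\rho(\alpha G_1)\cdots\rho(\alpha G_r)E'\equiv E(w)+R(w).$$
Here each summand of $R(w)$ has the variables of $E(w)$ spread over at least two factors.
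It also has as many new constants as new scalar factors.

The same holds for every permutation $w'$ of $w$. Lemma~\ref{Lrewrite}, applied to $\rho(A)$, gives
$$E(w)\equiv\sum_{w'<w}\lambda_{w'}\big(E(w')+R(w')\big)-R(w).$$
Substitute this into the given term.
The summands of $R(w)$ and $R(w')$ give terms with a greater $p$.
The expressions $E(w')$ give terms with the same $p$ and, by Lemma~\ref{Lweight}, a greater $\omega$.
\end{proof}

\subsection{Counting reduced terms}
Two adjacent arguments that contain variables lie in $B$, so they may be interchanged.
We identify terms that differ by such interchanges or by the order of the scalar factors.
Let $b_n$ be the number of reduced terms of degree $n$ after this identification.
It depends only on $n$, $m$ and $k$.

\begin{Lemma}\label{Lcount}
The series $\sum_{n\ge1}b_nz^n/n!$ is an entire function.
\end{Lemma}

\begin{proof}
We count an object with $n$ given variables and $l$ occurrences of constants with weight $z^nu^l/n!$.

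Let $N=N(u)$ count the arguments without variables.
Such an argument is a constant, or it is obtained from a constant head and a sequence of arguments of the same kind.
So $N=ku+ku/(1-N)$.
Induction on the height of the trees shows that $N(u)\le3ku$ when $0\le ku\le1/8$.
The expressions without variables are counted by a series bounded by $N$.

Let $Y_h$ count the reduced expressions of height at most $h$ that contain a variable, and put $Y_{-1}=0$.
Let $M_h$ count those among them whose root is not plain.
A list of arguments consists of sets of arguments with variables, separated by arguments without variables.
A root that is not plain has a constant head or at least one separator. Hence
\begin{equation}\label{Mh}
M_h\preceq e^{Y_{h-1}}\Big(ku+(z+ku)\frac{Ne^{Y_{h-1}}}{1-Ne^{Y_{h-1}}}\Big).
\end{equation}

Now let the root be plain, and consider the largest subtree of plain vertices that contains it.
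Join each of its vertices with the branches at that vertex whose roots are not plain, and treat the result as a single label.
Such labels are counted by a series bounded by $ze^{M_h}$.
Order them by their greatest variables.
Since the expression is reduced, the tree on these labels is $m$-indecomposable. By Lemma~\ref{Ltrees},
\begin{equation}\label{Yh}
Y_h\preceq M_h+\tau_m\big(ze^{M_h}\big).
\end{equation}

Fix a real $z>0$ and put $R=1+\tau_m(ez)$.
Choose $0<u\le1$ so small that $N(u)e^R<1$
and the right-hand side of~\eqref{Mh}, with $R$ in place of $Y_{h-1}$, is at most $1$.
Then~\eqref{Mh} and~\eqref{Yh} give $M_h\le1$ and $Y_h\le R$ for all $h$, by induction.

The $s$ scalar factors of a term form an unordered set, and they involve disjoint nonempty sets of variables.
So the reduced terms with $s$ scalar factors have total weight at most $(R+N(u))(kR)^s/s!$.
Each of them has at most $s$ constants. Therefore
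$$\sum_{n\ge1}\frac{b_n}{n!}z^n\le\sum_{s\ge0}u^{-s}\big(R+N(u)\big)\frac{(kR)^s}{s!}
=\big(R+N(u)\big)e^{kR/u}<\infty .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Lemma~\ref{Lcount}, there is an $n=n(m,k)$ with $b_n<(n-1)!$.
By Lemmas~\ref{Lexpand2} and~\ref{Lreduce2}, the multilinear Lie polynomials of degree $n$
define a space of functions $L^n\to L/A$ of dimension at most $b_n$.
So some nonzero multilinear Lie polynomial $h$ of degree $n$ takes all its values in $A$.

Let $h_1,\dots,h_m$ be copies of $h$ in disjoint sets of variables.
Then $f(h_1,\dots,h_m)$ is an identity of $L$ of degree $mn$.
It is nontrivial.
Indeed, in the free associative algebra the products of $h_1,\dots,h_m$ in different orders
are nonzero and have no words in common.

For the last assertion, apply the first one to an abelian ideal of finite codimension in the almost abelian summand.
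\end{proof}

\section{Fast codimension growth of sums}

Finally, we show that the algebra $L/I$ of Theorem~\ref{Tbound} can contain a free solvable algebra of length $m$.
The construction is a variant of the Kaloujnine--Krasner embedding for Lie algebras~\cite{PRS}.

\begin{proof}[Proof of Theorem~\ref{Tlower}]
Let $H_j$ be the free solvable Lie algebra of length $j$ and countable rank.
By induction on $j$, we construct a Lie algebra $L_j$ containing $H_j$ and subalgebras $A_j$, $B_j$ such that:
\begin{enumerate}
\item $L_j=A_j\oplus B_j=A_j\oplus H_j$ as vector spaces, and $B_j$ is abelian;
\item any product of $j$ operators from $\rho(A_j)$ is zero.
\end{enumerate}
For $j=1$ take $L_1=B_1=H_1$ and $A_1=0$.

The kernel $V$ of $H_{j+1}\to H_j$ is an abelian ideal, and so it is an $H_j$-module.
Let $M$ be the space of linear maps $\varphi:U(L_j)\to V$ that vanish on $A_jU(L_j)$.
It is an $L_j$-module under $(x\varphi)(u)=\varphi(ux)$.
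Put $M_0=\{\varphi\in M\mid\varphi(1)=0\}$; then $A_jM\subset M_0$.
Let $M_1$ consist of the maps that vanish on the augmentation ideal.
Then $M=M_0\oplus M_1$ and $L_jM_1=0$.
Regard $M$ as an abelian Lie algebra and define
$$L_{j+1}=M\rtimes L_j,\qquad A_{j+1}=M_0\rtimes A_j,\qquad B_{j+1}=M_1\oplus B_j .$$
The subalgebra $B_{j+1}$ is abelian and complementary to $A_{j+1}$.
The $A_{j+1}$-module $L_{j+1}/A_{j+1}$ has the trivial submodule $M/M_0$, with quotient $L_j/A_j$.
This gives~(2).

By the Poincar\'e--Birkhoff--Witt theorem, $M\cong\Hom_K(U(H_j),V)$ as an $H_j$-module.
This module is coinduced, so $H^2(H_j,M)=0$.
The $H_j$-module $V$ embeds in $M$ by $v\mapsto\varphi_v$, where $\varphi_v(u)=uv$ for $u\in U(H_j)$.
The class of the extension $H_{j+1}$ vanishes in $H^2(H_j,M)$.
Hence this embedding extends to an embedding $H_{j+1}\subset M\rtimes H_j$ that is compatible with the projections onto $H_j$.
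Since $\varphi_v(1)=v$, the image of $V$ is complementary to $M_0$ in $M$.
So $H_{j+1}$ is complementary to $A_{j+1}$, which completes~(1).

Now take $L=L_m$, $A=A_m$, $B=B_m$.
By~(2), $\rho(A)$ satisfies the identity $[X_1,\dots,X_m]\equiv0$.
By~(1), $H_m$ meets $A$ trivially, so it embeds in $L/I$.
Therefore $c_n(L/I)\ge c_n(H_m)$, and Theorem~\ref{Tsolv} gives the required bound.
\end{proof}

Thus the least $d$ for which the estimate of Theorem~\ref{Tbound} holds
lies between $m-2$ and $m(m+1)/2-2$. We do not know its exact value.

\end{document}
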